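# Modified treatment policies that escape the curse of horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimators of the effects of longitudinal modified treatment policies use weights that are products over time. Unless the data are Markov or otherwise structured, the sample size they need can grow exponentially with the length of follow-up. This paper determines which policies avoid that growth. Say that a policy *overrides* when it assigns a treatment different from the natural one. For every deterministic policy, including those that remember past natural values, we bound the minimax risk above and below in terms of the tail of the number of overrides. The constants do not depend on the horizon. For randomized policies the same holds with a weighted count. This gives necessary and sufficient conditions for consistency, for a polynomial rate, and for the $\sqrt n$ rate, uniformly in the horizon. Among policies with at most $K$ overrides, withholding the first $K$ indicated treatments gives the largest weight in the convex order, which yields the exact worst-case variance and a sharp sample size threshold. Finally, under a product-rate condition that involves only the override times, the sequentially doubly robust estimator remains efficient however fast the horizon grows.

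## 1 Introduction

A modified treatment policy assigns treatment as a function of its natural value, the treatment that would have been given had the policy stopped just before the current decision (Díaz and van der Laan, 2012; Haneuse and Rotnitzky, 2013; Richardson and Robins, 2013; Young et al., 2014; Díaz et al., 2023). Díaz et al. (2026) recently obtained efficient estimators for generalized longitudinal modified treatment policies (G-LMTPs), which may also use earlier natural values. This class is needed to describe delaying or withholding a treatment. Their guarantees assume bounded cumulative weights, and their rate conditions are stated for a fixed horizon. They name methods for long follow-up and diagnostics for lack of support among the open problems.

Such policies are attractive because they stay close to observed practice, but closeness at each visit is not enough. Kallus and Uehara (2020) showed that, without Markov assumptions, the efficiency bound of a modified treatment policy can be exponential in the number of visits. This is the *curse of horizon*. Kim et al. (2021) studied the related variance growth for incremental interventions. The usual remedies restrict the data, through a Markov property (Liu et al., 2018; Kallus and Uehara, 2022) or mixing (Hu and Wager, 2023). Nie et al. (2021) instead exploit the structure of when-to-treat rules. For a fixed pair of laws, the difficulty is known to depend on the distribution of their likelihood ratio (Chatterjee and Diaconis, 2018; Ma et al., 2022). These results do not say which treatment rules have a manageable likelihood ratio.

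We answer that question for all G-LMTPs with finitely many treatment options, with no restriction on the covariate process or on the bounded outcome.

- **Characterization (Theorem 1).** Up to constants, the logarithm of the minimax sample size is the number of overrides, suitably weighted if the policy is randomized. The lower bound holds for each individual policy.
- **Sharp constants (Theorem 2).** We find the extremal distribution of the weight among all policies with at most $K$ overrides.
- **Inference (Theorem 3).** With estimated nuisance functions, efficient inference holds uniformly in the horizon. The result covers every deterministic family for which Theorem 1 allows a uniform $\sqrt n$ rate.

The upper bounds cannot be obtained by counting the factors in the weight. A policy that overrides once can change the conditional law of treatment at every visit, because the data do not show when the override occurred. Its weight has no bound that is uniform in the horizon.

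Our arguments have relatives in computer science. Lichtenstein et al. (1989) asked how far a few interventions can bias a sequence of coin tosses. Etesami et al. (2020) analyzed online tampering through the logarithm of a Doob martingale and a Jensen gap. Our Lemma 1 uses a similar device, to limit the effect of tampering where they construct it. The behavior of randomized policies echoes the square-root law of covert communication (Bash et al., 2013). Randomizing the treatment mechanism in a lower bound is an idea we take from Robins and Ritov (1997). All proofs are in the Supplementary Materials.

## 2 Notation and definition of causal effects

We observe $n$ independent copies of $Z=(L_1,A_1,\dots,L_\tau,A_\tau,Y)\sim\mathsf P$. The covariates $L_t$ take values in standard Borel spaces, the treatments $A_t$ lie in a fixed finite set $\mathcal A$ with $|\mathcal A|\ge2$, and $Y\in[0,1]$. Overbars denote histories, $H_t=(\bar A_{t-1},\bar L_t)$, and $X=(H_\tau,A_\tau)$ is called the *record*. A law is specified by its successive conditional distributions, from which all conditional expectations are computed. The treatment mechanism is $g_t(a\mid h)=\mathsf P(A_t=a\mid H_t=h)$.

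Each history $h$ has a known nonempty set $\mathcal A_t(h)\subseteq\mathcal A$ of admissible treatments. This allows, for example, absorbing treatments. For $0<c\le1/|\mathcal A|$, let $\mathcal M_c$ contain all laws such that $g_t(a\mid h)\ge c$ for admissible $a$ and $g_t(a\mid h)=0$ otherwise.

### 2.1 Policies and their overrides

A policy is a sequence of known measurable functions $d_t(\epsilon,\bar s_t,h_t)\in\mathcal A_t(h_t)$, where $\epsilon$ is an independent randomizer with known law. It is *deterministic* if it does not use $\epsilon$.

The policy defines a law $\mathsf P^d$, with expectation $\mathsf E^d$, as follows. At time $t$, draw $L_t$ from its conditional distribution under $\mathsf P$, draw the natural value $S_t\sim g_t(\cdot\mid H_t)$, and set $A_t=d_t(\epsilon,\bar S_t,H_t)$. Finally, draw $Y$ given $X$ as under $\mathsf P$. Under $\mathsf P^d$, the history $H_t$ contains the assigned treatments and not the natural ones. The parameter of interest is $\theta=\mathsf E^d(Y)$.

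**Definition 1.** The set of override times is $\mathcal O=\{t:A_t\ne S_t\}$, and $N=|\mathcal O|$. A *weighting* is a sequence of functions $w_t(H_t)\ge0$ such that $\sum_t w_t(H_t)^2\le1$ on every record. The weighted count is
$$N_w=\Big\{\sum_{t\in\mathcal O}w_t(H_t)\Big\}^2 .$$
For real $k\ge0$, the override tails of the policy are
$$\Gamma_c(k)=\sup_{\mathsf P\in\mathcal M_c}\mathsf P^d(N\ge k),\qquad \Psi_c(k)=\sup_{\mathsf P\in\mathcal M_c}\ \sup_w\ \mathsf P^d(N_w\ge k).$$

By the Cauchy–Schwarz inequality, $N_w\le N$, so $\Psi_c\le\Gamma_c$. The weighted count is large when there are many overrides and the history indicates roughly when they occur.

### 2.2 Withholding and delay interventions

Treatment is binary in these examples, and $a_t=s_t=0$ for $t\le0$.

**Example 1.** Withholding the first $K$ naturally indicated treatments gives $N\le K$. The application in Díaz et al. (2026) has $K=1$.

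**Example 2.** Delaying an absorbing treatment by $\kappa$ visits is the rule $d_t=\max(a_{t-1},s_{t-\kappa})$. Overrides occur only from the first indication to the delayed start, so $N\le\kappa+1$.

**Example 3.** Withholding the whole first run of consecutive indications gives $\Gamma_c(k)=(1-c)^k$ for integers $0\le k\le\tau$.

**Example 4.** Lagging a recurrent treatment, $d_t=s_{t-1}$, overrides at every natural switch. If natural values are fair coins, $N$ is binomial with parameters $(\tau,1/2)$.

**Example 5.** Suppose each indicated treatment is withheld independently with probability $\pi$. If natural values are fair coins, $N$ is about $\pi\tau/2$, whereas $w_t=\tau^{-1/2}$ gives $N_w$ of about $\pi^2\tau/4$.

## 3 Identification of causal effects

Under positivity and strong sequential randomization, $\theta$ is the mean counterfactual outcome under the policy (Díaz et al., 2026, Theorem 1, applied given $\epsilon$). Our results concern the statistical parameter $\theta$. Some use only the following form of positivity.

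**Assumption 1 (One-sided overlap).** For some $r>0$, and all $t,\epsilon,\bar s_{t-1},h$ and $a$,
$$\sum_{s\ne a}\mathbb 1\{d_t(\epsilon,(\bar s_{t-1},s),h)=a\}\,g_t(s\mid h)\le r\,g_t(a\mid h).$$

This holds on $\mathcal M_c$ with $r=(1-c)/c$. For a withholding policy it asks only that the odds of treatment be at most $r$ wherever the policy might withhold. Treatment itself may be arbitrarily rare, as it is on a fine time grid.

We now suppress $\epsilon$, and understand each sum over $\bar s_t$ to include integration over $\epsilon$. Let
$$\rho_t(\bar s_t,h)=\frac{g_t(s_t\mid h)}{g_t\{d_t(\bar s_t,h)\mid h\}}\quad\text{if } d_t(\bar s_t,h)\neq s_t,$$
with $0/0=0$, and let $\rho_t=1$ otherwise. Put $\mu_0=1$ and
$$\mu_t(\bar s_t)=\prod_{j=1}^t\mathbb 1\{d_j(\bar s_j,H_j)=A_j\}\,\rho_j(\bar s_j,H_j),\qquad \omega_t=\sum_{\bar s_t}\mu_t(\bar s_t),\qquad \omega=\omega_\tau .\tag{1}$$
Multiplying out the conditional distributions shows that, for $f\ge0$,
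$$\mathsf E\sum_{\bar s_t}\mu_t(\bar s_t)\,f(\bar s_t,H_{t+1},A_{t+1})=\mathsf E^d f(\bar S_t,H_{t+1},S_{t+1}),\tag{2}$$
where the last two arguments are replaced by $Z$ when $t=\tau$. In particular, $\omega$ is the likelihood ratio of the record, and $\theta=\mathsf E(\omega Y)$.

## 4 Optimality theory

Let $q_t(\bar s_t,h)=\mathsf E^d(Y\mid\bar S_t=\bar s_t,H_t=h)$, with $q_0=\theta$ and $q_{\tau+1}=Y$. By Corollary 1 of Díaz et al. (2026), averaged over $\epsilon$, the efficient influence function in the nonparametric model is $\varphi-\theta$, where
$$\varphi=\theta+\sum_{t=0}^{\tau}\sum_{\bar s_t}\mu_t(\bar s_t)\big[q_{t+1}\{(\bar s_t,A_{t+1}),H_{t+1}\}-q_t(\bar s_t,H_t)\big].\tag{3}$$
Although (3) has $\tau+1$ terms, its variance is controlled by the final weight alone.

**Proposition 1.** For every policy and every $\mathsf P\in\mathcal M_c$, we have $\operatorname{var}(\varphi)\le\mathsf E(\omega^2)/2$. If $Y$ is a fair coin independent of $X$, then $\operatorname{var}(\varphi)=\mathsf E(\omega^2)/4$.

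### 4.1 The minimax risk of an arbitrary policy

To separate the effect of the horizon from the problem of learning the treatment mechanism, we first let the estimator know $g$. Define
$$R_n(c)=\sup_g\ \inf_{\hat\theta}\ \sup_{\mathsf P\in\mathcal M_c\text{ with mechanism }g}\mathsf E|\hat\theta-\theta| .$$
A lower bound on $R_n(c)$ also holds when $g$ is unknown. Section 5 treats estimated mechanisms. For a tail function $\Psi$ and $\lambda>0$, put
$$J_n(\Psi,\lambda)=\sup_{k\ge0}\frac{\Psi(k)}{1+\sqrt n\,e^{-\lambda k}} .$$

**Theorem 1 (Overrides determine the minimax risk).** For every horizon, policy, $n$ and $c$, the following hold.

(a) $R_n(c)\le150\,J_n(\Psi_c,\lambda_c)$, where $\lambda_c=2\cdot144^2/c^3$.

(b) $R_n(\delta c)\ge\frac1{32}\,J_n\{\Psi_c,\tfrac1{32}\log(1/\delta)\}$ for every $0<\delta\le1/2$.

(c) For a deterministic policy, (a) and (b) also hold with $\Gamma_c$ in place of $\Psi_c$, provided that $\delta\le c^4$ in (b).

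To read this as a statement about sample size, fix $\eta\in(0,1)$ and let $K_\eta=\inf\{k:\Psi_c(k)\le\eta\}$. The risk over $\mathcal M_c$ is at most $150\eta$ once $n\ge\eta^{-2}e^{2\lambda_cK_\eta}$. The risk over $\mathcal M_{c/2}$ exceeds $\eta/64$ as long as $n<2^{K_\eta/16}$. The horizon matters only through $K_\eta$.

Now consider any family of policies, with arbitrary horizons. Let $R_n^*(c)$, $\Psi_c^*$ and $\Gamma_c^*$ denote suprema over the family.

**Corollary 1 (Policies that escape the curse of horizon).** In each row, the property on the left holds for every $c$ if and only if the property on the right holds for every $c$.

| | Estimation | Overrides |
|---|---|---|
| (a) | $R_n^*(c)\to0$ | $\Psi_c^*(k)\to0$ as $k\to\infty$ |
| (b) | $R_n^*(c)=O(n^{-a})$ for some $a>0$ | $\Psi^*_c(k)=O(e^{-\lambda k})$ for some $\lambda>0$ |
| (c) | $R_n^*(c)=O(n^{-1/2})$ | $\Psi^*_c(k)=O(e^{-\lambda k})$ for every $\lambda>0$ |

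The properties in (c) are also equivalent to boundedness of the nonparametric efficiency bound over the family and over $\mathcal M_c$, for every $c$. For deterministic policies, $\Psi_c^*$ may be replaced by $\Gamma_c^*$.

Examples 1 and 2 satisfy (c). Example 3 satisfies (b) but not (c), and Example 4 fails (a). Thus delaying an initiation and lagging a recurrent treatment, which look alike, are at opposite extremes.

The weighted count is needed for randomized policies. In Example 5, each visit has conditional $\chi^2$-divergence at most $\pi^2/c$, so $\mathsf E(\omega^2)\le e^{\pi^2\tau/c}$. Such a family therefore satisfies (c) if $\pi^2\tau$ is bounded, and by the corollary it fails (a) otherwise. A randomized policy can make on the order of $\sqrt\tau$ overrides at bounded cost. Theorem 1(c) shows that a deterministic policy cannot do this for all $c$, even by using hidden natural values as a source of randomness.

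For many rules the conditions can be checked before seeing data. Call a deterministic rule *finite-state* if it has a finite memory with a fixed initial state, and the following hold in the same way at all times. The state determines the admissible set, and the state and the natural value determine the assigned treatment and the next state. Draw the directed graph on reachable states, with one edge for each admissible natural value, and mark the edges that override.

**Corollary 2 (A diagnostic).** Apply a finite-state rule at all horizons.

(a) If no marked edge lies on a cycle, then $R_n^*(c)=O(n^{-1/2})$ for every $c$.

(b) If some marked edge lies on a cycle, but none lies in a closed communicating class, then $R_n^*(c)$ decays polynomially for every $c$. It is not $O(n^{-1/2})$ for small $c$.

(c) If a marked edge lies in a closed communicating class, then for small $c$ there is $a>0$ such that $R_n(c)\ge a$ whenever $\tau$ is large and $n\le e^{a\tau}$.

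### 4.2 Sharp bounds for a limited number of overrides

The constants in Theorem 1 are conservative. When $N$ is bounded, the worst case can be found exactly.

**Theorem 2 (Withholding is extremal).** Suppose that Assumption 1 holds and that $N\le K$ almost surely. Let $G$ be geometric, with $\Pr(G\ge m)=(1+r)^{-m}$ for $m=0,1,\dots$. For every continuous convex function $\phi$ on $[0,\infty)$,
$$\mathsf E\,\phi(\omega)\le\mathsf E\,\phi\Big\{r^K\binom GK\Big\}.\tag{4}$$
In particular, for integers $p\ge1$,
$$\mathsf E(\omega^2)\le\sum_{j=0}^K\binom Kj^2(1+r)^j,\qquad \|\omega\|_p\le\{p(1+r)\}^K.\tag{5}$$
Bound (4) and the first bound in (5) are attained in the limit $\tau\to\infty$ by Example 1, when treatments are independent with odds $r$.

Let $R_n(K,r)$ be the largest minimax risk with known mechanism, over all horizons, all policies with at most $K$ overrides on every path, and all mechanisms satisfying Assumption 1.

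**Corollary 3 (Sharp threshold).** Let $\kappa_r=r/\{(1+r)\log(1+r)\}$. If $\limsup K_n/\log n<\kappa_r$, then $R_n(K_n,r)\to0$. If $\liminf K_n/\log n>\kappa_r$, then $\liminf R_n(K_n,r)\ge1/32$.

Refining the time grid of a withholding policy with bounded treatment intensity sends $r$ to zero. The bound on $\mathsf E(\omega^2)$ then decreases to $\binom{2K}{K}$, and the threshold tends to $K=\log n$.

## 5 Estimation and statistical inference

In this section the policy is deterministic and $g$ is unknown. Let $\nu_t(\bar s_t)=\mu_{t-1}(\bar s_{t-1})\mathbb 1\{s_t=A_t\}$. Write $\sum^{\circ}$ for the sum over pairs $(t,\bar s_t)$ with $d_t(\bar s_t,H_t)\ne s_t$. For all other pairs, $\mu_t=\nu_t$. Moreover, $\sum_{\bar s_t}(\mu_t-\nu_t)=\omega_t-\omega_{t-1}$. Summing this over $t$, and collecting the coefficients of $q_t$ in (3), gives
$$\omega=1+{\sum}^{\circ}(\mu_t-\nu_t),\qquad \varphi=Y+{\sum}^{\circ}(\mu_t-\nu_t)\{Y-q_t(\bar s_t,H_t)\}.\tag{6}$$
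The nuisance functions $\rho_t$ and $q_t$ are therefore needed only at overrides.

Let $\hat\varphi$ be (6) evaluated at estimates $(\hat\rho,\hat q)$, with $\hat\rho_t=1$ away from overrides. Let $\hat\theta$ and $\hat\sigma^2$ be its cross-fitted sample mean and variance, using a fixed number of folds of comparable size. This has the form of the sequentially doubly robust estimator of Díaz et al. (2026), which builds on Luedtke et al. (2017) and Rotnitzky et al. (2017). What is new is the guarantee below.

Let $N_t=|\mathcal O\cap\{1,\dots,t\}|$. For a constant $B\ge1$, and with the estimates held fixed, define
$$e_\rho^2=\mathsf E^d\sum_{t\in\mathcal O}B^{N_{t-1}}(\hat\rho_t/\rho_t-1)^2,\qquad e_q^2=\mathsf E^d\sum_{t\in\mathcal O}B^{N_{t-1}}(\hat q_t-q_t)^2,$$
where the functions are evaluated at $(\bar S_t,H_t)$. If $N\le K$, each sum has at most $K$ terms.

**Theorem 3 (Efficient inference at any horizon).** Suppose that Assumption 1 holds, that $0\le\hat\rho_t\le B\rho_t$ and $0\le\hat q_t\le1$, and that
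$$\mathsf E^d\big[\{14B(1+r)\}^{8N}\big]\le C_0 .\tag{7}$$
There is a constant $C$, depending only on $C_0$, such that
$$|\mathsf E\hat\varphi-\theta|\le e_\rho e_q,\qquad\|\hat\varphi\|_4\le C,\qquad\|\hat\varphi-\varphi\|_2\le C(e_\rho+e_q)^{1/3}.\tag{8}$$
Now let the horizon, the policy and the law vary arbitrarily with $n$, with $C_0$ fixed and $\operatorname{var}(\varphi)$ bounded away from zero. If $e_\rho+e_q=o_P(1)$ and $e_\rho e_q=o_P(n^{-1/2})$ in each fold, then
$$\sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{i=1}^n\{\varphi(Z_i)-\theta\}+o_P(1),\qquad \frac{\sqrt n(\hat\theta-\theta)}{\hat\sigma}\rightsquigarrow \mathcal N(0,1).$$

On $\mathcal M_c$, any estimated mechanism that obeys the constraints of the model allows $B=c^{-2}$. Condition (7) then holds uniformly for every deterministic family satisfying Corollary 1(c).

The error $e_q$ need not accumulate over $\tau$ nested regressions. If $N\le K$, it suffices to fit $K$ pooled regressions, indexed by overrides. Ohlendorff et al. (2026) use a related indexing by events in continuous time. For $j=K,\dots,1$, proceed as follows.

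**Step 1.** For each training subject, create a row for every $(t,\bar s_t)$ that has $\hat\mu_t(\bar s_t)>0$ and whose $j$th override is at time $t$.

**Step 2.** Extend $\bar s_t$ by the recorded values $A_{t+1},A_{t+2},\dots$, up to the first time at which the rule would override again. The response is the fitted $\hat q$ at that point, or $Y$ if there is no such time.

**Step 3.** Regress the response on $(t,\bar s_t,H_t)$ with weights $\hat\mu_t(\bar s_t)$, and truncate the fit to $[0,1]$.

Between overrides, the process evolves as it does under $\mathsf P$. With exact responses, the target of Step 3 is therefore $q_t$, by iterated expectations. Let $\delta_j$ be the error of the $j$th fit relative to the conditional mean of its own response, in $L_2(\mathsf P^d)$ on $\{N\ge j\}$. Conditional expectation is a contraction, so this fit is within $\sum_{i\ge j}\delta_i$ of $q$. Hence $e_q\le(KB^{K-1})^{1/2}\sum_{j=1}^K\delta_j$.

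## 6 Numerical illustration

Table 1 evaluates (5). Consider withholding the first indicated month of treatment, without censoring, when the monthly probability of treatment is at most $1/2$. Multiplying the one-visit bounds over twelve months gives $\mathsf E(\omega^2)\le4096$. Theorem 2 gives $\mathsf E(\omega^2)\le3$ for any number of months.

*Table 1. Supremum of $\mathsf E(\omega^2)$ over all horizons, laws and policies with at most $K$ overrides.*

| | $K=1$ | $K=2$ | $K=3$ |
|---|---|---|---|
| $r\to0$ | 2 | 6 | 20 |
| $r=1$ | 3 | 13 | 63 |
| $r=4$ | 6 | 46 | 396 |

## 7 Conclusion

Whether a policy can be evaluated over long follow-up depends on how often it overrides the natural treatment. Three questions remain. First, the two sides of Theorem 1 use different overlap levels and different constants in the exponent; we have exact constants only for the worst policy with bounded $N$. Second, Theorem 3 is restricted to deterministic policies, and its proof does not reach randomized policies with very many overrides, such as Example 5. Third, nuisance rates are assumptions in Theorem 3, and attaining them for long histories requires some structure. Theorem 1 is also a worst-case statement, so a policy that fails our conditions may still be estimable in a smaller model.

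## References

Bash, B. A., Goeckel, D. and Towsley, D. (2013). Limits of reliable communication with low probability of detection on AWGN channels. *IEEE Journal on Selected Areas in Communications* 31.

Berend, D. and Kontorovich, A. (2013). On the concentration of the missing mass. *Electronic Communications in Probability* 18.

Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. *Annals of Applied Probability* 28.

Díaz, I. and van der Laan, M. J. (2012). Population intervention causal effects based on stochastic interventions. *Biometrics* 68.

Díaz, I., Williams, N., Hoffman, K. L. and Schenck, E. J. (2023). Nonparametric causal effects based on longitudinal modified treatment policies. *Journal of the American Statistical Association* 118.

Díaz, I., Williams, N. T., Morzywołek, P. and Rudolph, K. E. (2026). Modified treatment policies that depend on the sequence of natural treatment values. arXiv:2605.24167.

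Etesami, O., Mahloujifar, S. and Mahmoody, M. (2020). Computational concentration of measure: optimal bounds, reductions, and more. *SODA*. arXiv:1907.05401.

Haneuse, S. and Rotnitzky, A. (2013). Estimation of the effect of interventions that modify the received treatment. *Statistics in Medicine* 32.

Hu, Y. and Wager, S. (2023). Off-policy evaluation in partially observed Markov decision processes under sequential ignorability. *Annals of Statistics* 51.

Ionides, E. L. (2008). Truncated importance sampling. *Journal of Computational and Graphical Statistics* 17.

Kallus, N. and Uehara, M. (2020). Efficient evaluation of natural stochastic policies in offline reinforcement learning. arXiv:2006.03886.

Kallus, N. and Uehara, M. (2022). Efficiently breaking the curse of horizon in off-policy evaluation with double reinforcement learning. *Operations Research* 70.

Kearns, M. and Saul, L. (1998). Large deviation methods for approximate probabilistic inference. *Uncertainty in Artificial Intelligence*.

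Kim, K., Kennedy, E. H. and Naimi, A. I. (2021). Incremental intervention effects in studies with dropout and many timepoints. *Journal of Causal Inference* 9.

Lichtenstein, D., Linial, N. and Saks, M. (1989). Some extremal problems arising from discrete control processes. *Combinatorica* 9.

Liu, Q., Li, L., Tang, Z. and Zhou, D. (2018). Breaking the curse of horizon: infinite-horizon off-policy estimation. *NeurIPS*.

Luedtke, A. R., Sofrygin, O., van der Laan, M. J. and Carone, M. (2017). Sequential double robustness in right-censored longitudinal models. arXiv:1705.02459.

Ma, C., Zhu, B., Jiao, J. and Wainwright, M. J. (2022). Minimax off-policy evaluation for multi-armed bandits. *IEEE Transactions on Information Theory* 68.

Nie, X., Brunskill, E. and Wager, S. (2021). Learning when-to-treat policies. *Journal of the American Statistical Association* 116.

Ohlendorff, J. S., Munch, A., Rytgaard, H. C. W., Yazdanfard, P. D. W. and Gerds, T. A. (2026). Sequential regressions for continuous-time causal inference with treatment-assigned-at-visit interventions. arXiv:2611.41346.

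Richardson, T. S. and Robins, J. M. (2013). Single world intervention graphs (SWIGs). Working Paper 128, Center for Statistics and the Social Sciences, University of Washington.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Statistics in Medicine* 16.

Rotnitzky, A., Robins, J. and Babino, L. (2017). On the multiply robust estimation of the mean of the g-functional. arXiv:1705.08582.

Young, J. G., Hernán, M. A. and Robins, J. M. (2014). Identification, estimation and approximation of risk under interventions that depend on the natural value of treatment using observational data. *Epidemiologic Methods* 3.

---

# Supplementary Materials

## S1 Upper bound (Theorem 1(a))

Put $\alpha=c^3/16$ and $\gamma=c^3/144^2$. Then $\gamma/\alpha=36^{-2}$ and $\lambda_c\gamma=2$. We first show that a policy cannot make a rare event common unless some weighted count is large.

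**Lemma 1.** Let $\mathsf P\in\mathcal M_c$ and $D\ge0$. If a set $\mathcal E$ of records has $\mathsf P(\mathcal E)\le e^{-D}$, then
$$\mathsf P^d(\mathcal E)\le2e^{-2D/3}+\Psi_c(\gamma D).$$

*Proof.* Since $2e^{-2/3}>1$, we may assume that $D\ge1$. For a partial record $h$, let $M(h)=e^{-D}+\mathsf P(\mathcal E\mid h)$. Write $M_t=M(H_t,A_t)$ and $M_0=e^{-D}+\mathsf P(\mathcal E)$. Then $M_0\le2e^{-D}$, every $M_t\ge e^{-D}$, and $M_\tau\ge1$ on $\mathcal E$. For admissible $a$, set
$$f_t(a)=\frac{M(H_t,a)}{M(H_t)},\qquad u_t=\max_{a\in\mathcal A_t(H_t)}|f_t(a)-1|,\qquad\Sigma_t=\sum_{j\le t}u_j^2 .$$
These are functions of $H_t$. Since $\sum_ag_t(a\mid H_t)f_t(a)=1$, we have $0<f_t\le1/c$ and $u_t\le1/c$.

Let $\beta(x)=1+\frac34(x-1)-\frac{c^2}{16}(x-1)^2$. On $(0,1/c]$, the second derivative of $x^{3/4}$ is at most $-\frac3{16}c^{5/4}\le-c^2/8$. Hence $x^{3/4}\le\beta(x)$ there. We claim that, under $\mathsf P^d$,
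$$f_t(A_t)^{3/4}\exp(-3u_t\mathbb 1\{t\in\mathcal O\})\le\beta\{f_t(S_t)\}.\tag{S1}$$
This is immediate if $t\notin\mathcal O$. If $t\in\mathcal O$, the left side is at most $(1+u_t)e^{-3u_t}\le e^{-2u_t}$. The right side is at least $1$ if $f_t(S_t)\ge1$. Otherwise $f_t(S_t)=1-z$ with $0<z\le\min(u_t,1)$, and the right side is at least $1-13z/16$. This is at least $e^{-2z}\ge e^{-2u_t}$, by convexity and because $e^{-2}<3/16$. Thus (S1) holds.

Given $(\epsilon,\bar S_{t-1},H_t)$, the natural value $S_t$ has law $g_t(\cdot\mid H_t)$. The conditional mean of the right side of (S1) is therefore
$$1-\frac{c^2}{16}\sum_ag_t(a\mid H_t)\{f_t(a)-1\}^2\le1-\alpha u_t^2\le e^{-\alpha u_t^2}.$$
The covariate $L_t$ has the same conditional law under $\mathsf P$ and $\mathsf P^d$. By Jensen's inequality, the conditional mean of $M(H_t)^{3/4}$ given the process through time $t-1$ is at most $M_{t-1}^{3/4}$. Since $M_t=M(H_t)f_t(A_t)$, the process
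$$\Lambda_t=M_t^{3/4}\exp\Big(\alpha\Sigma_t-3\sum_{j\le t,\ j\in\mathcal O}u_j\Big)$$
is a nonnegative $\mathsf P^d$-supermartingale.

Define the weighting $w_t=(\alpha/D)^{1/2}u_t\mathbb 1\{\alpha\Sigma_t\le D\}$. Let $\sigma$ be the largest $t\in\{0,\dots,\tau\}$ with $\alpha\Sigma_t\le D$. On the event $\mathcal E\cap\{N_w<\gamma D\}$,
$$3\sum_{j\le\sigma,\ j\in\mathcal O}u_j=3(DN_w/\alpha)^{1/2}<D/12 .$$
If $\sigma=\tau$, then $M_\sigma\ge1$. If $\sigma<\tau$, then $\alpha\Sigma_\sigma>D-\alpha c^{-2}\ge3D/4$, while $M_\sigma^{3/4}\ge e^{-3D/4}$. In both cases $\Lambda_\sigma\ge e^{-D/12}$. The maximal inequality for nonnegative supermartingales gives
$$\mathsf P^d\big(\max_t\Lambda_t\ge e^{-D/12}\big)\le(2e^{-D})^{3/4}e^{D/12}\le2e^{-2D/3}.$$
Adding $\mathsf P^d(N_w\ge\gamma D)\le\Psi_c(\gamma D)$ completes the proof. ∎

*Proof of Theorem 1(a).* For $x\ge1$, let $y=\mathsf P^d(\omega>x)$. Then $\mathsf P(\omega>x)\le y/x$. If $y>0$, Lemma 1 with $D=\log(x/y)\ge\log x$ gives $y\le2(y/x)^{2/3}+\Psi_c(\gamma\log x)$. One of the two terms is at least $y/2$, so
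$$\mathsf P^d(\omega>x)\le\max\{64x^{-2},\ 2\Psi_c(\gamma\log x)\}.\tag{S2}$$
Write $J=J_n(\Psi_c,\lambda_c)$. By definition, $\Psi_c(\gamma\log x)\le J(1+\sqrt n\,x^{-2})$. Since $\Psi_c(0)=1$, we also have $1\le2\sqrt nJ$. Therefore
$$\mathsf P^d(\omega>x)\le2J+128J\sqrt n\,x^{-2}.$$

Estimate $\theta$ by the sample mean of $\omega\mathbb 1\{\omega\le\sqrt n\}Y$, a variant of truncated importance sampling (Ionides, 2008). By (1), it uses only $g$ and $d$. Its bias is at most $\mathsf P^d(\omega>\sqrt n)\le130J$. The second moment of each summand is at most
$$\mathsf E^d[\omega\mathbb 1\{\omega\le\sqrt n\}]\le1+\int_1^{\sqrt n}\mathsf P^d(\omega>x)\,dx\le132\sqrt nJ\le264nJ^2 .$$
The risk is thus at most $(130+\sqrt{264})J\le150J$. ∎

## S2 Lower bounds (Theorem 1(b) and (c))

The first lemma is Le Cam's two-point argument.

**Lemma 2.** Fix a policy, the law of the record, and a set $\mathcal E$ of records. For every estimator, there is a conditional law of $Y$ under which
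$$\mathsf E|\hat\theta-\theta|\ge\frac{\mathsf P^d(\mathcal E)}{16\{1+\sqrt{n\mathsf P(\mathcal E)}\}} .$$

*Proof.* Let $\eta=1/[8\{1+\sqrt{n\mathsf P(\mathcal E)}\}]$. Let $Y$ be Bernoulli with conditional mean $1/2\pm\eta\mathbb 1\{X\in\mathcal E\}$. The two values of $\theta$ differ by $2\eta\mathsf P^d(\mathcal E)$. The Kullback–Leibler divergence between the two sample laws is at most $n\mathsf P(\mathcal E)\,4\eta^2/(1/4-\eta^2)<1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. The two risks therefore sum to at least $\eta\mathsf P^d(\mathcal E)$. ∎

A policy can override often and barely change the law of the record, as Example 4 does under fair coins. We therefore perturb the mechanism at random. On average the perturbation preserves the behavior of the policy, but once it is fixed it makes the overrides detectable.

Fix $\mathsf P\in\mathcal M_c$ and $\delta\le1/2$. For admissible $v$, write
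$$g_t^{v}(a\mid h)=(1-\delta)\mathbb 1\{a=v\}+\delta g_t(a\mid h).$$
Order $\mathcal A$, and let $v_t(\cdot,h)$ be the quantile function of $g_t(\cdot\mid h)$. For $u\in(0,1)^\tau$, let $\mathsf P_u$ have the same conditional covariate distributions as $\mathsf P$, and the mechanism $g_t^{v_t(u_t,h)}(\cdot\mid h)$. Then $\mathsf P_u\in\mathcal M_{\delta c}$.

**Lemma 3.** Draw $U$ uniformly from $(0,1)^\tau$, run the policy under $\mathsf P_U$, and put $V_t=v_t(U_t,H_t)$. Then $(\epsilon,\bar S_\tau,X)$ has the same law as under $\mathsf P^d$. Given these variables, the $V_t$ are independent, with laws $g_t^{S_t}(\cdot\mid H_t)$.

*Proof.* The variable $U_t$ is independent of $(\epsilon,\bar V_{t-1},\bar S_{t-1},H_t)$. Given the latter, $(V_t,S_t)$ has mass function
$$g_t(v\mid H_t)\,g_t^v(s\mid H_t)=g_t(s\mid H_t)\,g_t^s(v\mid H_t).$$
No other conditional distribution in the process involves $V_t$. The joint law is thus $\mathsf P^d$ times $\prod_tg_t^{S_t}(V_t\mid H_t)$. ∎

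The lemma also applies to the observational law, which corresponds to the policy $A_t=S_t$.

*Proof of Theorem 1(b).* Fix a weighting $w$ and $k>0$, and let $p=\mathsf P^d(N_w\ge k)$. We construct sets $\mathcal E_u$ such that
$$\int\mathsf P_u(\mathcal E_u)\,du\le\delta^{k/16},\qquad\int\mathsf P_u^d(\mathcal E_u)\,du\ge p\,(1-\delta^{k/16}).\tag{S3}$$
Define
$$T=\sum_tw_t(H_t)\big[\mathbb 1\{V_t\ne A_t\}-\delta\{1-g_t(A_t\mid H_t)\}\big].$$
For fixed $u$, this is a function of the record. Let $\mathcal E_u=\{T\ge\sqrt k/4\}$.

Condition on $(\epsilon,\bar S_\tau,X)$. By Lemma 3, the indicators $\mathbb 1\{V_t\ne A_t\}$ are independent, with means
$$(1-\delta)\mathbb 1\{t\in\mathcal O\}+\delta\{1-g_t(A_t\mid H_t)\}.$$
Each mean is within $\delta$ of $0$ or $1$. It follows that $T=(1-\delta)\sqrt{N_w}+\Xi$, where $\Xi$ is the weighted sum of the centered indicators.

The Kearns–Saul inequality (Kearns and Saul, 1998; Berend and Kontorovich, 2013) states that a Bernoulli variable $I$ with mean $\pi$ satisfies
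$$\log\mathsf E e^{s(I-\pi)}\le\frac{(1-2\pi)s^2}{4\log\{(1-\pi)/\pi\}}\qquad\text{for all real }s,$$
with the coefficient extended by continuity. The coefficient is symmetric about $\pi=1/2$. For $\pi\le1/2$ it is at most $1/\{4\log(1/\pi)\}$, because $-\log(1-\pi)\le2\pi\log2\le2\pi\log(1/\pi)$. Since $\sum_tw_t^2\le1$, Chernoff's bound shows that each of the events $\{\Xi\ge x\}$ and $\{\Xi\le-x\}$ has conditional probability at most $\delta^{x^2}$, for $x>0$.

Under the observational law, $T=\Xi$, which gives the first part of (S3). Under the policy, $N_w\ge k$ implies $T\ge\sqrt k/2+\Xi$, which gives the second part.

By Lemma 2, for every $u$,
$$\mathsf P_u^d(\mathcal E_u)\le16R_n(\delta c)\{1+\sqrt{n\mathsf P_u(\mathcal E_u)}\}.$$
Integrate over $u$, and use Jensen's inequality and (S3). If $\delta^{k/16}\le1/2$, we obtain
$$R_n(\delta c)\ge\frac{p}{32(1+\sqrt n\,\delta^{k/32})}.\tag{S4}$$
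If $\delta^{k/16}>1/2$, including when $k=0$, apply Lemma 2 to the set of all records. It gives $R_n(\delta c)\ge1/\{16(1+\sqrt n)\}$, which again implies (S4). Take suprema over $\mathsf P$, $w$ and $k$. ∎

*Proof of Theorem 1(c).* The upper bound follows from $\Psi_c\le\Gamma_c$. For the lower bound, it suffices to establish (S3) with $p=\mathsf P^d(N\ge k)$. Let $\omega_u$ be the weight under $\mathsf P_u$, and let $\mathcal E_u=\{\omega_u\ge\delta^{-k/4}\}$. By Markov's inequality, $\mathsf P_u(\mathcal E_u)\le\delta^{k/4}$.

Because the policy is deterministic, the sum in (1) is at least the term of the natural sequence that actually occurred. Thus, under the policy,
$$\omega_U(X)\ge W:=\prod_{t\in\mathcal O}\frac{g_t^{V_t}(S_t\mid H_t)}{g_t^{V_t}(A_t\mid H_t)} .$$
Suppress $H_t$. If $s\ne a$, at least one of $g_t^v(s)$ and $g_t^v(a)$ is at most $\delta$. Hence, for admissible $s\neq a$,
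$$\sum_vg_t^s(v)\Big\{\frac{g_t^v(a)}{g_t^v(s)}\Big\}^{1/2}=\sum_v\frac{g_t(v)}{g_t(s)}\{g_t^v(s)g_t^v(a)\}^{1/2}\le\frac{\sqrt\delta}{c}\le\delta^{1/4}.$$
By Lemma 3, the conditional mean of $W^{-1/2}$ given $(\bar S_\tau,X)$ is at most $\delta^{N/4}$. On $\{N\ge k\}$, Markov's inequality bounds the conditional probability of $\{W<\delta^{-k/4}\}$ by $\delta^{k/4-k/8}\le\delta^{k/16}$. This proves (S3). ∎

## S3 Efficiency bound (Proposition 1)

*Proof.* Let $D_t$ be the $t$th term of the sum in (3). It is a function of $(H_{t+1},A_{t+1})$, or of $Z$ when $t=\tau$, and it has mean zero given $(H_t,A_t)$. The terms are therefore orthogonal.

Under $\mathsf P^d$, the process $Q_t=q_t(\bar S_t,H_t)$ is a martingale from $Q_0=\theta$ to $Q_{\tau+1}=Y$. The Cauchy–Schwarz inequality and (2) give
$$\mathsf ED_t^2\le\mathsf E^d\{\omega_t(Q_{t+1}-Q_t)^2\}.$$
Let $m_t=\max_{j\le t}\omega_j$ and $m_{-1}=0$. Then
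$$\operatorname{var}(\varphi)\le\mathsf E^d\sum_{j=0}^\tau(m_j-m_{j-1})\sum_{t\ge j}(Q_{t+1}-Q_t)^2 .$$
Given the process through time $j$, the inner sum has mean equal to the conditional variance of $Y$, which is at most $1/4$. Hence $\operatorname{var}(\varphi)\le\mathsf E^d(m_\tau)/4=\mathsf E(\omega m_\tau)/4$. Since $\omega_t$ is a $\mathsf P$-martingale, Doob's inequality gives $\|m_\tau\|_2\le2\|\omega\|_2$, and the first claim follows.

If $Y$ is an independent fair coin, then $q_t=1/2$ for $t\le\tau$, and $\varphi-\theta=\omega(Y-1/2)$. ∎

## S4 Characterizations (Corollaries 1 and 2)

*Proof of Corollary 1.* Theorem 1 remains valid after taking suprema over the family. For any nonincreasing $\Psi$ with values in $[0,1]$,
$$\tfrac12\Psi\Big(\frac{\log n}{2\lambda}\Big)\le J_n(\Psi,\lambda)\le\max\Big\{n^{-1/4},\ \Psi\Big(\frac{\log n}{4\lambda}\Big)\Big\},\qquad\sup_n\sqrt n\,J_n(\Psi,\lambda)=\sup_ke^{\lambda k}\Psi(k).$$
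The inequalities give rows (a) and (b). The identity gives row (c), because $\log(1/\delta)/32$ can be made arbitrarily large. For deterministic policies, use Theorem 1(c) in the same way.

If the override condition in (c) holds, (S2) bounds $\mathsf E(\omega^2)=\int_0^\infty\mathsf P^d(\omega>x)\,dx$ uniformly. Proposition 1 then bounds $\operatorname{var}(\varphi)$. Conversely, a uniform bound on $\operatorname{var}(\varphi)$ bounds $\mathsf E(\omega^2)$, by the second part of Proposition 1. The sample mean of $\omega Y$ then has risk $O(n^{-1/2})$. ∎

*Proof of Corollary 2.* Let $m$ be the number of states. In case (a), each override leaves a strongly connected component for good, so $N\le m$. Apply Corollary 1(c).

In case (b), a closed class is reached from any state within $m$ steps with conditional probability at least $c^m$. No override occurs afterwards, so $\Gamma_c^*$ decays exponentially. On the other hand, for each integer $k$, some path of length at most $m(k+1)$ reaches a marked cycle and traverses it $k$ times. Hence $\Gamma_c^*(k)\ge c^{m(k+1)}$. Corollary 1 gives the claim, since $R_n^*(c)$ is nonincreasing in $c$.

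In case (c), take $c_0=1/|\mathcal A|$ and let treatments be uniform on the admissible sets. The state is then a finite Markov chain. It enters the marked closed class with some probability $p_0>0$. By the ergodic theorem, there is $a_0>0$ such that $\Gamma_{c_0}(a_0\tau)\ge p_0/2$ for large $\tau$. Theorem 1(c) with $\delta=c_0^4$ gives $R_n(c_0^5)\ge p_0/128$ whenever $n\le c_0^{-a_0\tau/4}$. ∎

## S5 Sharp bounds (Theorem 2 and Corollary 3)

Put $b=1/(1+r)$. For an integer $k\ge0$, define $F_k$ on $[0,1]$ by $F_k(0)=0$,
$$F_k(b^m)=\Pr\{\operatorname{Bin}(m,1-b)\le k\},\qquad m=0,1,\dots,$$
and linear interpolation. Its slope on $(b^{m+1},b^m)$ is $r^k\binom mk$. Thus $F_k$ is continuous, nondecreasing and concave, with $F_k(1)=1$, $F_0(y)=y$ and $F_{k-1}\le F_k$. For $k\ge1$, conditioning on one binomial trial gives
$$F_k(by)=b\{F_k(y)+rF_{k-1}(y)\}\tag{S5}$$
at the points $y=b^m$. By interpolation, (S5) holds on all of $[0,1]$.

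**Lemma 4.** Under the assumptions of Theorem 2, $\mathsf P^d(\mathcal E)\le F_K\{\mathsf P(\mathcal E)\}$ for every set $\mathcal E$ of records.

*Proof.* We show that $F_{K-N_t}\{\mathsf P(\mathcal E\mid H_t,A_t)\}$ is a $\mathsf P^d$-supermartingale. This suffices, because it starts at $F_K\{\mathsf P(\mathcal E)\}$ and ends at $\mathbb 1\{X\in\mathcal E\}$. Covariate steps are handled by Jensen's inequality.

For a treatment step, condition on $(\epsilon,\bar S_{t-1},H_t)$. Put $k=K-N_{t-1}$, $g(a)=g_t(a\mid H_t)$, $y_a=\mathsf P(\mathcal E\mid H_t,A_t=a)$ and $x=\sum_ag(a)y_a$. If $k=0$, there is almost surely no override, and $F_0$ is linear. If $x=0$, then $y_a=0$ for every treatment that can be assigned. We may therefore assume that $k\ge1$ and $x>0$.

For $g(a)>0$, let $\chi(a)\in\{0,1\}$ indicate that the natural value $a$ is kept. Let $g(a)\iota(a)$ be the probability that $a$ is assigned by an override. Then $0\le\iota\le r$ by Assumption 1, and $\sum_ag(a)\{\chi(a)+\iota(a)\}=1$.

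Choose a supporting line $F_k(y)\le z+\ell y$, with equality at $x$ and $\ell\ge0$. The conditional mean after the step equals
$$z+\sum_ag(a)\big[\chi(a)\{F_k(y_a)-z\}+\iota(a)\{F_{k-1}(y_a)-z\}\big].$$
If $F_{k-1}(y_a)\le z$, the bracket is at most $\{F_k(y_a)-z\}_+\le\ell y_a$. Otherwise both differences are positive, and by (S5) the bracket is at most
$$F_k(y_a)+rF_{k-1}(y_a)-(1+r)z=\{F_k(by_a)-z\}/b\le\ell y_a .$$
The conditional mean is thus at most $z+\ell x=F_k(x)$. ∎

*Proof of Theorem 2.* Let $\omega^\star=r^K\binom GK$. It has the law of $F_K'$ evaluated at a uniform variable, so its mean is one. For $x\ge0$, Lemma 4 with $\mathcal E=\{\omega>x\}$ gives
$$\mathsf E(\omega-x)_+=\mathsf P^d(\mathcal E)-x\mathsf P(\mathcal E)\le\int_0^{\mathsf P(\mathcal E)}\{F_K'(y)-x\}\,dy\le\mathsf E(\omega^\star-x)_+ .$$
Together with equality of the means, these inequalities are equivalent to (4).

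Euler's transformation of ${}_2F_1(K+1,K+1;1;b)$ gives
$$\sum_{m\ge K}\binom mK^2b^{m-K}=(1-b)^{-2K-1}\sum_{j=0}^K\binom Kj^2b^j .$$
Multiplying by $(1-b)b^Kr^{2K}$ and using $r=(1-b)/b$, we get $\mathsf E(\omega^\star)^2=\sum_j\binom Kj^2b^{-j}$.

For the other moments, write $G=\lfloor T/\log(1+r)\rfloor$ with $T$ standard exponential. Then $rG\le(1+r)T$, so $\omega^\star\le(1+r)^KT^K/K!$. Hence
$$\mathsf E(\omega^\star)^p\le(1+r)^{pK}\frac{(pK)!}{(K!)^p}\le\{p(1+r)\}^{pK}.$$

For sharpness, take an infinite sequence of independent treatments with odds $r$, and let $G$ count its initial zeros. In Example 1, if $G<\tau$, a natural sequence is compatible with the record exactly when it has $K$ indications among the first $G$ visits and agrees with the record afterwards. Each such sequence contributes $r^K$ to (1). So $\omega=\omega^\star$ once $\tau>G$. Apply Fatou's lemma to $\phi$ minus an affine minorant, and combine with (4), to get $\mathsf E\phi(\omega)\to\mathsf E\phi(\omega^\star)$. ∎

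*Proof of Corollary 3.* By Markov's inequality and Lemma 4, $\mathsf P^d(\omega>b^{-m})\le F_K(b^m)$. The sample mean of $\omega\mathbb 1\{\omega\le b^{-m}\}Y$ thus has risk at most
$$\Pr\{\operatorname{Bin}(m,1-b)\le K_n\}+(nb^m)^{-1/2}.$$
Below the threshold, take $m=\lfloor(1-\eta)\log n/\log(1+r)\rfloor$ with $\eta>0$ small. The binomial mean is asymptotic to $(1-\eta)\kappa_r\log n$, so both terms tend to zero.

Above the threshold, use Example 1 with independent treatments of odds $r$ and $\tau=\lceil\log n/\log(1+r)\rceil$. Let $\mathcal E$ be the event that no treatment is recorded. Then $\mathsf P(\mathcal E)=b^\tau\le1/n$, while $\mathsf P^d(\mathcal E)=\Pr\{\operatorname{Bin}(\tau,1-b)\le K_n\}\to1$. Apply Lemma 2. ∎

## S6 Asymptotic properties of the estimator (Theorem 3)

*Proof.* Let $\xi_t=\hat\rho_t/\rho_t$, with $\xi_t=1$ where $\rho_t=0$, and let $\Pi_t=\prod_{j\le t}\xi_j$. Then $\xi_t=1$ away from overrides, and $\Pi_t\le B^{N_t}$. Also $\hat\mu_t=\mu_t\Pi_t$ and $\hat\nu_t=\nu_t\Pi_{t-1}$. By (2), for bounded functions $f_t(\bar s_t,H_t)$,
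$$\mathsf E{\sum}^{\circ}\mu_tf_t=\mathsf E{\sum}^{\circ}\nu_tf_t=\mathsf E^d\sum_{t\in\mathcal O}f_t(\bar S_t,H_t).\tag{S6}$$

*Bias.* The identities (6) are algebraic, so $\hat\varphi=\hat\omega Y-\sum^{\circ}(\hat\mu_t-\hat\nu_t)\hat q_t$. By (2) and (S6),
$$\mathsf E\hat\varphi=\mathsf E^d(\Pi_\tau Y)-\mathsf E^d\sum_{t\in\mathcal O}(\Pi_t-\Pi_{t-1})\hat q_t .$$
Write $\Pi_\tau=1+\sum_{t\in\mathcal O}(\Pi_t-\Pi_{t-1})$, and condition the $t$th term on $(\bar S_t,H_t)$. This gives
$$\mathsf E\hat\varphi-\theta=\mathsf E^d\sum_{t\in\mathcal O}\Pi_{t-1}(\xi_t-1)(q_t-\hat q_t).$$
The first bound in (8) follows from the Cauchy–Schwarz inequality.

*Fourth moment.* Let $\Omega_j$ be the sum of $\mu_t(\bar s_t)$ over the pairs $(t,\bar s_t)$ whose $j$th override is at time $t$. By (S6), $\mathsf E\Omega_j=\mathsf P^d(N\ge j)$.

Consider the policy that follows $d$ through its $j$th override and never overrides again. It satisfies Assumption 1. Extending each sequence counted in $\Omega_j$ by $A_{t+1},\dots,A_\tau$ produces distinct terms of the weight (1) of this policy, with the same values. So $\Omega_j$ is at most that weight, and (5) gives $\|\Omega_j\|_7\le\{7(1+r)\}^j$.

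Using $\mathsf E\Omega_j^4\le(\mathsf E\Omega_j\,\mathsf E\Omega_j^7)^{1/2}$, and then (7) with Markov's inequality,
$$B^j\|\Omega_j\|_4\le\mathsf P^d(N\ge j)^{1/8}\{7B(1+r)\}^j\le C_0^{1/8}2^{-j}.$$
Since $\hat\omega\ge0$, (6) gives $\sum^{\circ}\hat\nu_t\le1+\sum^{\circ}\hat\mu_t$. Therefore
$$|\hat\varphi|\le1+{\sum}^{\circ}(\hat\mu_t+\hat\nu_t)\le2+2\sum_{j\ge1}B^j\Omega_j ,$$
and $\|\hat\varphi\|_4\le2+2C_0^{1/8}$. The same bound holds for $\varphi$.

*Continuity.* We have
$$\hat\varphi-\varphi={\sum}^{\circ}\{\mu_t(\Pi_t-1)-\nu_t(\Pi_{t-1}-1)\}(Y-\hat q_t)+{\sum}^{\circ}(\mu_t-\nu_t)(q_t-\hat q_t).$$
Along a path of the policy, every $|\Pi_t-1|$ is at most $\Delta=\sum_{j\in\mathcal O}B^{N_{j-1}}|\xi_j-1|$. By (S6), the Cauchy–Schwarz inequality and (7),
$$\|\hat\varphi-\varphi\|_1\le2\mathsf E^d(N\Delta)+2\mathsf E^d\sum_{t\in\mathcal O}|\hat q_t-q_t|\le2\{\mathsf E^d(N^3B^N)\}^{1/2}(e_\rho+e_q)\le2C_0^{1/2}(e_\rho+e_q).$$
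The interpolation inequality $\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$ gives the last bound in (8).

*Limit law.* Condition on the training sample for one fold. The average of $\hat\varphi-\varphi$ over that fold has mean at most $e_\rho e_q$ in absolute value. Its standard deviation is $O\{n^{-1/2}(e_\rho+e_q)^{1/3}\}$. By Chebyshev's inequality, the average is $o_P(n^{-1/2})$. Summing over the folds gives the stated expansion.

The fourth moments of $\varphi$ are bounded and its variance is bounded below, so Lyapunov's central limit theorem applies to the triangular array. Finally, the second bound in (8) and Chebyshev's inequality show that the fold averages of $\hat\varphi$ and $\hat\varphi^2$ differ from their conditional means by $o_P(1)$. The third bound shows that these means differ from $\mathsf E\varphi$ and $\mathsf E\varphi^2$ by $o_P(1)$. Thus $\hat\sigma^2/\operatorname{var}(\varphi)\to1$ in probability, and Slutsky's theorem completes the proof. ∎
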